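# A short proof of the initial layer instability of the kinetic Lamb–Oseen vortex

Claude

*Autonomous unpublished manuscript*

**Abstract.** Dolce and Gallagher proved that the hard-sphere Boltzmann solution issued from a point vortex, regularized at the scale $\varepsilon$ of the mean free path, departs from the corresponding Navier–Stokes solution for times $t\lesssim\varepsilon^2|\ln\varepsilon|^{-6}$. We give a short, self-contained proof. It consists of a rescaling, one contraction argument, a first-order Taylor formula and one Gaussian integral. The proof also removes the logarithm, allows any value of the regularization constant, and gives the exact leading terms.

## 1. Introduction

### Setting

For $x,v\in\mathbb R^2$, consider

$$
\partial_tF^\varepsilon+\varepsilon^{-1}v\cdot\nabla_xF^\varepsilon=\varepsilon^{-2}Q(F^\varepsilon,F^\varepsilon),\qquad F^\varepsilon=\mu+\varepsilon\sqrt\mu\,f^\varepsilon,\qquad \mu(v)=\frac{e^{-|v|^2/2}}{2\pi}. \tag{1}
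$$

The hard-sphere collision operator is

$$
Q(F,G)(v)=\int_{\mathbb R^2\times\mathbb S^1}|v-v_*|\,\big[F(v_*')G(v')-F(v_*)G(v)\big]\,d\sigma\,dv_*,
$$

where $d\sigma$ is arc length and

$$
v'=\frac{v+v_*}2+\frac{|v-v_*|}2\sigma,\qquad v_*'=\frac{v+v_*}2-\frac{|v-v_*|}2\sigma .
$$

The density, velocity and temperature of a fluctuation $f$ are

$$
(\rho[f],u[f],\theta[f])=\int\big(1,\ v,\ \tfrac12|v|^2-1\big)f\sqrt\mu\,dv .
$$

We write $x^\perp=(-x_2,x_1)$, $u_{\rm rad}=u\cdot x/|x|$, $u_{\rm tan}=u\cdot x^\perp/|x|$ and $\langle v\rangle=(1+|v|^2)^{1/2}$.

Fix $K>0$, $\gamma\in(0,1)$ and a smooth cutoff $\chi$ equal to $1$ on $[0,1]$ and to $0$ on $[2,\infty)$. The initial datum is

$$
f^\varepsilon(0)=u^\varepsilon_{\rm in}\cdot v\,\sqrt\mu,\qquad u^\varepsilon_{\rm in}(x)=\frac{\chi(\varepsilon^\gamma|x|)}{2\pi}\,\frac{x^\perp}{|x|^2+K^2\varepsilon^2}. \tag{2}
$$

The Navier–Stokes solution with viscosity $\nu>0$ and datum $u^\varepsilon_{\rm in}$ is $e^{\nu t\Delta}u^\varepsilon_{\rm in}$. The expected approximation of $f^\varepsilon$ is therefore the regularized kinetic Lamb–Oseen vortex

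$$
f^\varepsilon_{\rm LO}(t)=(e^{\nu t\Delta}u^\varepsilon_{\rm in})\cdot v\,\sqrt\mu .
$$

Let $W$ be the Wiener algebra, with norm $\|\hat h\|_{L^1}$. The space $\mathcal X^{1,k}$ consists of the functions $f$ for which $\langle v\rangle^k\|f(\cdot,v)\|_{H^1\cap W}$ is bounded and tends to $0$ as $|v|\to\infty$. Its norm is the supremum of this quantity. We only need the elementary embeddings $H^2\subset H^1\cap W\subset L^\infty$.

A *solution* of (1)–(2) on $[0,T]$ means a bounded measurable $f^\varepsilon$ that solves the Cauchy problem in the sense of distributions. The collision term is then bounded, so this is equivalent to Duhamel's formula along free characteristics. This class contains all solutions in $L^\infty(0,T;\mathcal X^{1,k})$, $k\ge0$.

### Previous results

For smooth well-prepared data independent of $\varepsilon$, strong convergence to Navier–Stokes is known; see Bardos and Ukai [2] and Gallagher and Tristani [5]. Kim and Nguyen [6] derived point-vortex dynamics from the Boltzmann equation in a different regime. For the datum (2), the best result I know is the following, and I know of no proof other than the original one.

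**Theorem A** (Dolce and Gallagher [3]). *Let $k>2$ and let $\chi$ be a Gevrey cutoff. There are $K$ large, $\delta$ small, and constants $C_\star,c>0$ and $0<a_0<b_0$ such that the following holds for all small $\varepsilon$. If*

$$
0\le t\le\frac{\delta\varepsilon^2}{C_\star|\ln\varepsilon|^6},\qquad a_0\varepsilon\le|x|\le b_0\varepsilon,
$$

*then the unique solution of (1)–(2) satisfies*

$$
\|(f^\varepsilon-f^\varepsilon_{\rm LO})(t)\|_{\mathcal X^{1,k}}\ge c\,\frac t{\varepsilon^3} \tag{3}
$$

*and, at $(t,x)$,*

$$
\begin{aligned}
\big|u_{\rm tan}[f^\varepsilon]-u_{\rm tan}[f^\varepsilon_{\rm LO}]\big|&\ge c\,\frac t{\varepsilon^3},&\qquad \big|u_{\rm rad}[f^\varepsilon]\big|&\ge c\,\frac{t^2}{\varepsilon^5},\\
\big|\operatorname{div}_x u[f^\varepsilon]\big|&\ge c\,\frac{t^2}{\varepsilon^6},&\qquad \big|\rho[f^\varepsilon]\big|+\big|\theta[f^\varepsilon]\big|&\ge c\,\frac{t^3}{\varepsilon^7}.
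\end{aligned} \tag{4}
$$

The proof in [3] builds an approximate solution with about $|\ln\varepsilon|$ terms. It controls these terms in a hierarchy of profile classes, using Wiener-norm estimates and a Catalan recursion. It then corrects the approximation by two fixed-point arguments, one for the remainder and one for its gradient. This last step uses semigroup estimates adapted from [5], which rest on the spectral theory of Ellis and Pinsky [4].

### The result

**Theorem 1.** *Let $K>0$ be arbitrary and let $\chi$ be any smooth cutoff as above. There are constants $S\ge\delta>0$ and $c>0$, depending only on $K,\nu,\chi$, such that the following holds for $0<\varepsilon\le\min(1,1/K)$ and every $k\ge0$.*

**(a)** *Problem (1)–(2) has a unique solution on $[0,S\varepsilon^2]$. It belongs to $C([0,S\varepsilon^2];\mathcal X^{1,k})$.*

**(b)** *Put $s=t/\varepsilon^2$, $r=|x|/\varepsilon$ and $D=K^2+r^2$. For $0\le s\le S$ and $0<|x|<\varepsilon^{-\gamma}$,*

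$$
\begin{aligned}
\varepsilon\big(u_{\rm tan}[f^\varepsilon]-u_{\rm tan}[f^\varepsilon_{\rm LO}]\big)&=\frac{4\nu K^2r}{\pi D^3}\,s+O(s^2),\\
\varepsilon\,u_{\rm rad}[f^\varepsilon]&=\frac{15K^2r}{32\sqrt\pi\,D^3}\,s^2+O(s^3),\\
\varepsilon^2\operatorname{div}_xu[f^\varepsilon]&=\frac{15K^2(K^2-2r^2)}{16\sqrt\pi\,D^4}\,s^2+O(s^3),\\
\varepsilon\,\rho[f^\varepsilon]&=-\frac{5K^2(K^2-2r^2)}{16\sqrt\pi\,D^4}\,s^3+O(s^4).
\end{aligned}
$$

*The implied constants depend only on $K,\nu,\chi$.*

**(c)** *The bounds (3) and (4) hold for $0\le t\le\delta\varepsilon^2$ and $K\varepsilon/4\le|x|\le K\varepsilon/2$. The last bound in (4) holds for $|\rho[f^\varepsilon]|$ alone.*

Theorem 1 contains Theorem A: take $C_\star=1$ and $\varepsilon\le1/e$. At $t=\delta\varepsilon^2$ it gives a velocity error of at least $c\delta/\varepsilon$. This is a fixed fraction of the amplitude of the vortex, whereas Theorem A guarantees a fraction of order $|\ln\varepsilon|^{-6}$.

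### What is new and what is borrowed

The simplification comes from three observations.

1. In the variables $s=t/\varepsilon^2$, $y=x/\varepsilon$, the equation contains no $\varepsilon$, and the initial velocity is bounded in $C^4$ uniformly in $\varepsilon$. Large-data local theory therefore controls the exact solution, and no approximate solution is needed.
2. The rescaled velocity is not bounded in $L^2$ uniformly in $\varepsilon$. This costs nothing, because the Sobolev part of the norm can be given an arbitrarily small weight without changing the existence time.
3. By the conservation laws, all the lower bounds follow from a first-order expansion of the momentum flux.

The instability mechanism and the structure of the leading Taylor coefficients are due to [3]. That paper also notes the scaling, in its heuristic discussion of the unregularized vortex. Our collision integral is evaluated in the same centre-of-mass variables as in its appendix.

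The Gaussian weight with a time-dependent exponent is a classical device; see Ukai [7, 8] and [1, §2]. Since $F^\varepsilon(0)$ changes sign, we prove the local existence result we need, without using positivity. No result from the references is used below.

## 2. Local solutions with uniform bounds

Let $C^j$ denote the space of functions of $y\in\mathbb R^2$ with bounded continuous derivatives up to order $j$. By Leibniz's rule it is a Banach algebra for the norm

$$
\|h\|_{C^j}=\sum_{|\alpha|\le j}\frac{\|\partial^\alpha h\|_{L^\infty}}{\alpha!}.
$$

We regard $F(s,y,v)$ as a function $F(s,v)$ with values in a space of functions of $y$. Put $M_\beta(v)=e^{-\beta\langle v\rangle^2}$.

**Lemma 2.** *Let $V\in C_c^\infty(\mathbb R^2;\mathbb R^2)$ satisfy $\|V_1\|_{C^4},\|V_2\|_{C^4}\le N$. There are $S,C>0$, depending only on $N$, such that*

$$
\partial_sF+v\cdot\nabla_yF=Q(F,F),\qquad F(0)=F_0:=(1+V\cdot v)\mu \tag{5}
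$$

*has a solution on $[0,S]$ with the following properties.*

1. *For each $v$, the map $s\mapsto F(s,v)\in C^2$ is twice continuously differentiable, and $\|\partial_s^jF(s,v)\|_{C^2}\le CM_{1/10}(v)$ for $j=0,1,2$.*
2. *$(F-\mu)/\sqrt\mu\in C([0,S];\mathcal X^{1,k})$ for every $k\ge0$.*
3. *On any interval $[0,S']\subset[0,S]$, $F$ is the only solution for which $F/\sqrt\mu$ is bounded.*

**Proof.** *The bilinear estimate.* Let $X$ be a Banach algebra of functions of $y$, and let $\beta\ge1/10$. Suppose that $\|F(v)\|_X\le M_\beta(v)$ and $\|G(v)\|_X\le M_\beta(v)$ for all $v$. Conservation of energy gives $M_\beta(v')M_\beta(v_*')=M_\beta(v)M_\beta(v_*)$. Since $|v-v_*|\le\langle v\rangle\langle v_*\rangle$, we get

$$
\|Q(F,G)(v)\|_X\le C_0\langle v\rangle M_\beta(v),\qquad C_0=4\pi\int\langle v_*\rangle M_{1/10}(v_*)\,dv_* . \tag{6}
$$

Write $\tau_zh=h(\cdot-z)$. The Duhamel form of (5) is

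$$
F=\tau_{sv}F_0+B(F,F),\qquad B(F,G)(s,v)=\int_0^s\tau_{(s-s')v}\,Q(F,G)(s',v)\,ds' . \tag{7}
$$

For $\beta\ge1/5$, $\lambda>0$ and $0<S\le1/(10\lambda)$, set

$$
\|F\|_*=\sup_{0\le s\le S,\ v\in\mathbb R^2}\frac{\|F(s,v)\|_X}{M_{\beta-\lambda s}(v)} .
$$

Because $\partial_sM_{\beta-\lambda s}=\lambda\langle v\rangle^2M_{\beta-\lambda s}$, we have

$$
\int_0^s\langle v\rangle M_{\beta-\lambda s'}(v)\,ds'\le\lambda^{-1}M_{\beta-\lambda s}(v).
$$

If translations are isometries of $X$, then (6) yields

$$
\|B(F,G)\|_*\le\frac{C_0}\lambda\,\|F\|_*\|G\|_* . \tag{8}
$$

The same computation proves (8) for the norm $\operatorname{ess\,sup}_{s,y,v}|F|/M_{\beta-\lambda s}$ on measurable functions.

*Choice of the algebra.* Let $E_0$ be the space of $h\in C^4\cap H^2$ whose derivatives of order $0,\dots,4$ vanish at infinity. Adjoin the constants to obtain $E=\mathbb R\oplus E_0$. For $a\in\mathbb R$ and $h\in E_0$, put

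$$
\|a+h\|_E=|a|+\|h\|_{C^4}+\eta\,[h],\qquad [h]=\sum_{|\alpha|\le2}\frac{\|\partial^\alpha h\|_{L^2}}{\alpha!}.
$$

Leibniz's rule gives $[gh]\le\|g\|_{C^4}[h]$. Hence the norm of $E$ is submultiplicative **for every** $\eta>0$. Thus $E$ is a Banach algebra, $E_0$ is a closed ideal, and translations act on both isometrically and strongly continuously.

Choose $\eta$ so small that $\eta[V_i]\le1$ for $i=1,2$. Then $\|V_i\|_E\le N+1$, and so

$$
\|F_0(v)\|_E\le R\,M_{2/5}(v),
$$

where $R$ depends only on $N$.

*Existence.* Take $X=E$, $\beta=2/5$, $\lambda=8C_0R$ and $S=1/(10\lambda)$. Consider the continuous maps $F:[0,S]\times\mathbb R^2\to E$ such that $\|F\|_*\le2R$ and $F(s,v)-\mu(v)\in E_0$ for all $(s,v)$. They form a complete metric space, which contains $\tau_{sv}F_0$.

The right side of (7) maps this space to itself. It is continuous in $(s,v)$ by dominated convergence. It differs from $\mu$ by an element of $E_0$, because $Q(\mu,\mu)=0$ and $E_0$ is an ideal. By (8), its norm is at most $R+R/2$.

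Also by (8), this map has Lipschitz constant at most $4RC_0/\lambda=1/2$. It therefore has a fixed point $F$, and

$$
\|F(s,v)\|_E\le2R\,M_{3/10}(v). \tag{9}
$$

In particular, $(F-\mu)/\sqrt\mu$ is continuous in $(s,v)$ with values in $H^2$, and its $H^2$ norm is at most $C\eta^{-1}M_{1/20}(v)$. This proves property 2.

*Time derivatives.* For $h\in E$, the map $s\mapsto\tau_{sv}h$ is continuously differentiable with values in $C^3$. So (7) can be differentiated in $C^3$. Using (6) and (9), we obtain

$$
\partial_sF=-v\cdot\nabla_yF+Q(F,F),\qquad \|\partial_sF\|_{C^3}\le C\langle v\rangle M_{3/10}\le C'M_{1/5}.
$$

By dominated convergence, the right side of this equation is continuously differentiable in $s$ with values in $C^2$. Hence

$$
\partial_s^2F=-v\cdot\nabla_y\partial_sF+Q(\partial_sF,F)+Q(F,\partial_sF).
$$

Now (6), with $X=C^2$, gives $\|\partial_s^2F\|_{C^2}\le C\langle v\rangle M_{1/5}\le C'M_{1/10}$. These constants depend only on $R$, because $\|\cdot\|_{C^4}\le\|\cdot\|_E$. This proves property 1.

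*Uniqueness.* Let $F,\tilde F$ be two solutions on $[0,S']$ with $|F|,|\tilde F|\le R'M_{1/4}$. Then

$$
F-\tilde F=B(F-\tilde F,F)+B(\tilde F,F-\tilde F).
$$

Apply the essential-supremum version of (8) with $\beta=1/4$ and $\lambda=4C_0R'$. It gives $\|F-\tilde F\|_*\le\frac12\|F-\tilde F\|_*$, so $F=\tilde F$ up to time $\min(S',1/(10\lambda))$. Repeating the argument with the same $R'$ covers $[0,S']$ in finitely many steps. ∎

## 3. Expansion of the moments

Write $\operatorname{curl}V=\partial_1V_2-\partial_2V_1$. The symbol $O_{C^j}(s^p)$ denotes a term whose $C^j$ norm is at most $C(N)s^p$ for $0\le s\le S$.

**Lemma 3.** *In Lemma 2, assume also that $\operatorname{div}V=0$. Let $n=\int F\,dv$ and $m=\int vF\,dv$. Then*

$$
m(s)=V+\frac{s^2}2Z+O_{C^1}(s^3),\qquad n(s)=1-\frac{s^3}6\operatorname{div}Z+O_{C^0}(s^4), \tag{10}
$$

*where*

$$
Z=\Delta V-\kappa\,(\operatorname{curl}V)\,V^\perp,\qquad\kappa=\tfrac{15}8\pi^{3/2}.
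$$

**Proof.** For a polynomial $\phi$, the usual exchanges of pre- and post-collisional velocities, and of $v$ and $v_*$, give

$$
\int\phi\,Q(F,F)\,dv=\frac12\iiint|v-v_*|F(v)F(v_*)\big[\phi(v')+\phi(v'_*)-\phi(v)-\phi(v_*)\big]\,d\sigma\,dv_*\,dv. \tag{11}
$$

Let $\Pi=\int v\otimes v\,F\,dv$. Taking $\phi=1$ and $\phi=v$ gives the conservation laws

$$
\partial_sn=-\operatorname{div}m,\qquad\partial_sm=-\operatorname{div}\Pi. \tag{12}
$$

At $s=0$ we have $n=1$, $m=V$ and $\Pi=I$. By property 1 of Lemma 2 and Taylor's formula,

$$
\Pi(s)=I+s\,\Pi_1+O_{C^2}(s^2),\qquad \Pi_1=\int v\otimes v\,\big[-v\cdot\nabla_yF_0+Q(F_0,F_0)\big]\,dv .
$$

Integrating the second equation of (12) in time, and then the first, gives (10) with $Z=-\operatorname{div}\Pi_1$. It remains to compute $\Pi_1$.

*Transport term.* We have $\int v_iv_jv_kv_l\,\mu\,dv=\delta_{ij}\delta_{kl}+\delta_{ik}\delta_{jl}+\delta_{il}\delta_{jk}$. Since $\operatorname{div}V=0$, transport contributes $-(\nabla V+\nabla V^{\mathsf T})$ to $\Pi_1$.

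*Collision term.* Put $p=(v+v_*)/2$ and $w=v-v_*$, so that $dv\,dv_*=dp\,dw$. Let $\Sigma(w)=w\otimes w-\frac12|w|^2I$. For $\phi=v\otimes v$, the bracket in (11) equals $\frac12(|w|^2\sigma\otimes\sigma-w\otimes w)$. Its integral over $\sigma$ is $-\pi\Sigma(w)$. Moreover,

$$
F_0(v)F_0(v_*)=\frac{e^{-|p|^2-|w|^2/4}}{4\pi^2}\Big[(1+V\cdot p)^2-\tfrac14(V\cdot w)^2\Big].
$$

The term $(1+V\cdot p)^2$ contributes nothing, because $\Sigma$ has mean zero on circles centred at the origin. In the other term, integrate in $p$ and write $w=z\omega$ with $z>0$ and $\omega\in\mathbb S^1$. This gives

$$
\int v\otimes v\,Q(F_0,F_0)\,dv=\frac1{32}\int_0^\infty z^6e^{-z^2/4}\,dz\int_{\mathbb S^1}(V\cdot\omega)^2\,\Sigma(\omega)\,d\omega .
$$

The radial integral is $120\sqrt\pi$. The angular integral is $\frac\pi2\Sigma(V)$. Indeed, by rotation and homogeneity it suffices to take $V=(1,0)$, and then it follows from

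$$
\int_0^{2\pi}\cos^2\vartheta\cos2\vartheta\,d\vartheta=\frac\pi2,\qquad\int_0^{2\pi}\cos^2\vartheta\sin2\vartheta\,d\vartheta=0 .
$$

Altogether,

$$
\Pi_1=-(\nabla V+\nabla V^{\mathsf T})+\kappa\,\Sigma(V).
$$

Since $\operatorname{div}V=0$, we have $\operatorname{div}(\nabla V+\nabla V^{\mathsf T})=\Delta V$ and

$$
\operatorname{div}\Sigma(V)=V\cdot\nabla V-\tfrac12\nabla|V|^2=(\operatorname{curl}V)V^\perp .
$$

This gives the stated formula for $Z$. ∎

## 4. Proof of Theorem 1

**(a)** Put $s=t/\varepsilon^2$, $y=x/\varepsilon$ and $F(s,y,v)=F^\varepsilon(t,x,v)$. Then (1)–(2) is exactly (5), with

$$
V(y)=\varepsilon\,u^\varepsilon_{\rm in}(\varepsilon y)=\chi(\varepsilon^{1+\gamma}|y|)\,\frac{y^\perp}{2\pi D},\qquad D=K^2+|y|^2 .
$$

This field is smooth and compactly supported. It is divergence free, being a radial multiple of $y^\perp$. The field $y^\perp/D$ and all its derivatives are bounded, and $\varepsilon^{1+\gamma}\le1$. Hence $\|V_i\|_{C^4}\le N$, where $N$ depends only on $K$ and $\chi$.

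Lemmas 2 and 3 therefore apply with constants independent of $\varepsilon$. Dilation in $x$ is an isomorphism of $\mathcal X^{1,k}$, so Lemma 2 gives (a).

**(b)** At corresponding points $(t,x)$ and $(s,y)$,

$$
\varepsilon\rho[f^\varepsilon]=n-1,\qquad\varepsilon u[f^\varepsilon]=m,\qquad\varepsilon^2\operatorname{div}_xu[f^\varepsilon]=\operatorname{div}_ym . \tag{13}
$$

The heat semigroup is a contraction on $L^\infty$, and $\|\Delta^2V\|_{L^\infty}\le CN$. Taylor's formula therefore gives

$$
\varepsilon u[f^\varepsilon_{\rm LO}]=e^{\nu s\Delta}V=V+\nu s\,\Delta V+O(s^2).
$$

Subtracting this from the expansion of $m$ in (10), we find

$$
\varepsilon\big(u[f^\varepsilon]-u[f^\varepsilon_{\rm LO}]\big)=-\nu s\,\Delta V+O(s^2). \tag{14}
$$

In the region $|x|<\varepsilon^{-\gamma}$ the cutoff equals $1$. There,

$$
V^\perp=-\frac y{2\pi D},\qquad\operatorname{curl}V=\frac{K^2}{\pi D^2},\qquad\Delta V=(\nabla\operatorname{curl}V)^\perp=-\frac{4K^2}{\pi D^3}\,y^\perp .
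$$

Consequently, with $r=|y|$,

$$
Z=-\frac{4K^2}{\pi D^3}\,y^\perp+\frac{15K^2}{16\sqrt\pi\,D^3}\,y,\qquad\operatorname{div}Z=\frac{15K^2(K^2-2r^2)}{8\sqrt\pi\,D^4}.
$$

The tangential component of (14) is the first formula of (b). The other three follow from (10) and (13), since $V$ is tangential and divergence free.

**(c)** Let $K/4\le r\le K/2$. Then $|x|\le1/2<\varepsilon^{-\gamma}$, so (b) applies, and $K^2-2r^2\ge K^2/2$. On this annulus, all four leading coefficients in (b) therefore have modulus at least $2c$, for some $c=c(K,\nu)>0$.

Let $C$ be the largest implied constant in (b), and set $\delta=\min(S,c/C)$. For $s\le\delta$, the four left sides in (b) have modulus at least $cs$, $cs^2$, $cs^2$ and $cs^3$, respectively. Substituting $s=t/\varepsilon^2$ gives (4), with $|\rho[f^\varepsilon]|$ alone in the last bound.

Finally, the embedding $W\subset L^\infty$ gives, for all $k\ge0$,

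$$
|u[g](x)|\le\int|v|\sqrt{\mu(v)}\,\|g(\cdot,v)\|_{L^\infty}\,dv\le C_1\|g\|_{\mathcal X^{1,k}},
$$

with an absolute constant $C_1$. Apply this to $g=(f^\varepsilon-f^\varepsilon_{\rm LO})(t)$ at any point of the annulus. The first bound in (4) then implies (3), after decreasing $c$. ∎
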